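# A SHORT PROOF OF THE LIMIT THEOREM FOR NORMALIZED LEAST SQUARES IN TIME-VARYING ARCH MODELS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof that the two-stage kernel normalized-least-squares (kernel-NLS) estimator of a time-varying ARCH process is consistent and asymptotically normal, the main result of Fryzlewicz, Sapatinas and Subba Rao (2008). The estimated weight is removed by one application of the Cauchy–Schwarz inequality, so no mixingale bound and no rate for the first-stage estimator are needed. A finite fourth moment of the innovations replaces two assumptions of the original theorem.

For large bandwidths the original statement needs a correction. If its bias term is normalized by the sample design matrix, the theorem holds for every bandwidth sequence. If the limit of that matrix is used, as in the original, it holds for all bandwidths up to the rate-optimal order and in a range beyond it, but a counterexample shows that it does not hold for all bandwidths.

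**1. Introduction.** The time-varying ARCH($p$) [tvARCH($p$)] process of Dahlhaus and Subba Rao (2006) describes returns whose volatility dynamics drift over the observation period. It satisfies

$$
X_{t,N}=\sigma_{t,N}Z_t,\qquad \sigma_{t,N}^2=a_0\Big(\frac tN\Big)+\sum_{j=1}^p a_j\Big(\frac tN\Big)X_{t-j,N}^2,\qquad t=1,\dots,N, \tag{1}
$$

where $\{Z_t\}_{t\in\mathbb Z}$ are i.i.d. with mean zero and variance one. The squares follow a linear autoregression, so the coefficients can be estimated by least squares. For stationary processes, Bose and Mukherjee (2003) studied a two-stage version, and Horváth and Liese (2004) normalized by past squares to avoid high moments. Fryzlewicz, Sapatinas and Subba Rao (2008), henceforth FSS, combined these ideas with kernel localization. Their normalization contains a first-stage estimate $\hat\mu$ of the local variance, and their main result (Proposition 4) is the consistency and asymptotic normality of the resulting estimator.

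The difficulty is that $\hat\mu$ depends on the whole estimation window, so the score is not a martingale. FSS deal with this through a rate of convergence for $\hat\mu$, which rests on a mixingale inequality (their Lemmas A.2, A.3 and A.6; the proof of the last is left to a technical report). They also import an almost sure stationary approximation from Subba Rao (2006), and a law of large numbers and a bias bound from Dahlhaus and Subba Rao (2006).

The closest later work we know is Truquet (2017). He proves related local limit theorems for Lipschitz coefficients, with fixed weights and, under positivity and an extra bandwidth condition, with estimated optimal weights. He omits the details for the FSS weight. The general limit theorems of Dahlhaus, Richter and Wu (2019) and Bardet, Doukhan and Wintenberger (2020) concern a fixed contrast and use functional dependence measures or coupling coefficients.

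Our argument is as follows. With a constant $m$ in place of $\hat\mu$, the stationary score $M(m)$ is a martingale, and so is its derivative $M'(m)$. Since $M(\hat\mu)-M(\mu)=\int_\mu^{\hat\mu}M'(m)\,dm$, consistency of $\hat\mu$ already makes the substitution negligible. Everything else follows from first moments and the ergodic theorem, because the estimator is built from a single bounded Lipschitz matrix function.

These devices are not new in themselves. That stochastic equicontinuity permits a merely consistent plug-in is a standard principle [Andrews (1994)]. Our inequality is the simplest case of the Sobolev bounds used for martingale random fields by, for example, Yoshida (2011) and Hirose and Masuda (2018). Stationary approximation in mean is the viewpoint of Dahlhaus, Richter and Wu (2019).

In Section 2, we fix the assumptions. In Section 3, we define the estimator, state the limit theorem and discuss the normalization of its bias term. Proofs are in the Appendix. Sections A.1 and A.2 contain the whole proof of the limit theorem, and the only results they quote are the ergodic theorem and the martingale central limit theorem. Section A.3 is needed only for the discussion of large bandwidths.

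**2. The tvARCH($p$) process: preliminaries.**

2.1. *Notation and assumptions.* We draw on the following conditions.

ASSUMPTION 1. (i) The $a_j$ are nonnegative, and there are $0<\rho_1\le\rho_2<\infty$ and $\delta\in(0,1)$ with $\rho_1\le a_0(u)\le\rho_2$ and $\sum_{j=1}^pa_j(u)\le1-\delta$ on $(0,1]$.

(ii) For some $\beta\in(0,1]$ and $K<\infty$, $|a_j(u)-a_j(v)|\le K|u-v|^\beta$ for all $j,u,v$.

(iii) $\mathbb E Z_0^4<\infty$.

(iv) For some $\eta\in(0,1]$, $m_{1+\eta}\sup_u\sum_{j=1}^pa_j(u)<1$, where $m_q=\|Z_0^2\|_q$ and $\|\cdot\|_q$ is the $L^q$ norm.

Conditions (i) and (ii) are those of FSS. So is (iv), since $\eta$ can always be decreased; we use it only in Section 3.3. In place of (iii), FSS require a moment of order greater than four.

We also make three conventions explicit. First, $Z_0^2$ is not constant; otherwise the matrix inverted in the theorem is singular for $p\ge1$. Second, the starting values $X_{t,N}$, $1-p\le t\le0$, have uniformly bounded second moments and, jointly with $\{Z_t\}_{t\le0}$, are independent of $\{Z_t\}_{t\ge1}$. Third, we estimate at a fixed $u_0\in(0,1)$, with $|u_0-t_0/N|<1/N$. For $u_0=1$, see Remark 1.

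Let $\mathcal F_k$ be generated by the starting values and $\{Z_t\}_{t\le k}$. Write $\underline a(u)=(a_0(u),\dots,a_p(u))^T$, $\underline a=\underline a(u_0)$ and

$$
Y_k=X_{k,N}^2,\qquad \mathcal X_k=(1,Y_{k-1},\dots,Y_{k-p})^T,\qquad S_k=Y_{k-1}+\dots+Y_{k-p}.
$$

Coordinates are numbered $0,\dots,p$, with unit vectors $e_0,\dots,e_p$. The letter $C$ denotes constants that do not depend on $k$ or $N$.

2.2. *The stationary approximation.* Freezing the coefficients at $u_0$ gives the equation

$$
\tilde Y_k=Z_k^2\,\underline a^T\tilde{\mathcal X}_k,\qquad \tilde{\mathcal X}_k=(1,\tilde Y_{k-1},\dots,\tilde Y_{k-p})^T,\qquad k\in\mathbb Z. \tag{2}
$$

We recall the usual construction of its solution. Put $\alpha=\sum_{j=1}^pa_j(u_0)$ and

$$
Y_k^{(0)}=0,\qquad Y_k^{(i+1)}=Z_k^2\Big\{a_0(u_0)+\sum_{j=1}^pa_j(u_0)Y^{(i)}_{k-j}\Big\}. \tag{3}
$$

By independence and induction, whenever $q\ge1$ and $m_q<\infty$,

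$$
\|Y_k^{(i+1)}-Y_k^{(i)}\|_q\le a_0(u_0)\,m_q\,(m_q\alpha)^i. \tag{4}
$$

Since $m_1=1$, the iterates converge in $L^1$ to a solution $\tilde Y_k$ of (2), with mean $\mu=a_0(u_0)/(1-\alpha)>0$. It is a fixed function of $(Z_k,Z_{k-1},\dots)$, so $\{(Z_k,\tilde{\mathcal X}_k)\}_k$ is stationary and ergodic. FSS denote $\tilde Y_k$ by $\tilde X_k^2(u_0)$.

**3. The two-stage kernel-NLS estimator and its limit theory.**

3.1. *The estimator.* Let $W$ have bounded variation, vanish outside $[-1/2,1/2]$ and satisfy $\int W=1$. It may take negative values. Throughout, $b\to0$ and $n:=bN\to\infty$ as $N\to\infty$. Set

$$
w_k=\frac1nW\Big(\frac{t_0-k}{n}\Big). \tag{5}
$$

Sums over $k$ run over the window $|k-t_0|\le n/2$, which lies in $\{p+1,\dots,N\}$ for large $N$. They have at most $n+1$ terms, and $|w_k|\le C/n$.

For $x=(1,x_1,\dots,x_p)^T$, define

$$
H(m,x)=\frac{xx^T}{(m+x_1+\dots+x_p)^2}.
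$$

The two-stage kernel-NLS estimator is $\tilde{\underline a}=R^{-1}\underline r$, where

$$
\hat\mu=\sum_kw_kY_k,\qquad R=\sum_kw_kH(\hat\mu,\mathcal X_k),\qquad \underline r=\sum_kw_k\frac{Y_k\mathcal X_k}{(\hat\mu+S_k)^2}. \tag{6}
$$

We will see that it is well defined with probability tending to one.

The bias term of FSS compares the criterion

$$
\mathcal L(\underline\theta)=\sum_kw_k\frac{(Y_k-\underline\theta^T\mathcal X_k)^2}{(\hat\mu+S_k)^2}
$$

with the criterion $\mathcal L^\circ$ in which $Y_k,\mathcal X_k,S_k$ are replaced by their stationary versions and $\hat\mu$ is kept. We write $\mathcal B=\mathcal L-\mathcal L^\circ$ for their $\tilde{\mathcal B}_{t_0,N}$. Finally, let $w_2=\int W^2$, $\mu_4=\operatorname{var}(Z_0^2)$ and

$$
A=\mathbb E H(\mu,\tilde{\mathcal X}_0),\qquad D=\mathbb E\big[H(\mu,\tilde{\mathcal X}_0)\,\underline a\,\underline a^TH(\mu,\tilde{\mathcal X}_0)\big]. \tag{7}
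$$

These are the matrices $\mathbb E[\mathcal A_t^{(\mu)}(u_0)]$ and $\mathbb E[\mathcal D_t^{(\mu)}(u_0)]$ of FSS.

3.2. *Consistency and asymptotic normality.* The following is the main result.

PROPOSITION 1. *Let Assumption* 1(i), (ii) *hold, and let $b\to0$ and $bN\to\infty$.*

(i) *The matrix $A$ is positive definite, $R\xrightarrow{\mathcal P}A$, $\nabla\mathcal B(\underline a)=O_p(b^\beta)$ and $\tilde{\underline a}\xrightarrow{\mathcal P}\underline a$.*

(ii) *If also $\mathbb EZ_0^4<\infty$, then*

$$
\sqrt{bN}(\tilde{\underline a}-\underline a)+\tfrac12\sqrt{bN}\,R^{-1}\nabla\mathcal B(\underline a)\xrightarrow{\mathcal D}\mathcal N(0,w_2\mu_4A^{-1}DA^{-1}). \tag{8}
$$

*If moreover $\sqrt{bN}\,b^\beta=O(1)$, then*

$$
\sqrt{bN}(\tilde{\underline a}-\underline a)+\tfrac12\sqrt{bN}\,A^{-1}\nabla\mathcal B(\underline a)\xrightarrow{\mathcal D}\mathcal N(0,w_2\mu_4A^{-1}DA^{-1}). \tag{9}
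$$

In particular, (8) gives $\tilde{\underline a}-\underline a=O_p(b^\beta+(bN)^{-1/2})$ for every bandwidth sequence. The condition for (9) includes the order $b\asymp N^{-1/(2\beta+1)}$ that optimizes this rate. It also includes the case $\sqrt{bN}\,b^\beta\to0$, in which the bias term vanishes and in which FSS use the theorem to justify their bootstrap.

REMARK 1 (Other first stages and the endpoint). The proof uses no property of $\hat\mu$ except convergence in probability to a positive constant. Any statistic with this property may be used, with its limit replacing $\mu$ in (7). This also covers $u_0=1$, where only the part of $W$ on $[0,1/2]$ is used. If that part has integral $\omega>0$, then $\hat\mu\xrightarrow{\mathcal P}\omega\mu$. Rescaling the second-stage weights leaves $R^{-1}\underline r$ unchanged, so Proposition 1 holds with the kernel $\omega^{-1}W\mathbb I_{[0,1/2]}$.

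3.3. *Normalization of the bias term.* FSS state (9), their display (17), without restricting the bandwidth. Their proof replaces $R$ by $A$ in a term of order $\sqrt{bN}\,b^\beta$, which is not justified by $R\xrightarrow{\mathcal P}A$ alone when that order is unbounded. The next result extends the range of (9) and shows that some restriction is unavoidable.

PROPOSITION 2. (i) *Under Assumption* 1(i)–(iv), *the convergence* (9) *holds whenever*

$$
\sqrt{bN}\,b^\beta\{b^\beta+(bN)^{-\eta/(1+\eta)}\}\to0. \tag{10}
$$

(ii) *Let $p\ge0$, $\beta\in(0,1]$ and $W\ge0$. Take Gaussian innovations, $a_0(u)=1+|u-u_0|^\beta$ and $a_1=\dots=a_p=0$. Then* (9) *holds if and only if $\sqrt{bN}\,b^{2\beta}\to0$.*

The model in (ii) satisfies every assumption of FSS, who expressly allow vanishing coefficients. With $\beta=1$, for instance, (9) fails at $b=N^{-1/5}$. Thus the unrestricted statement (9) is false, and (8) is a correction valid for all bandwidths. For $\eta=1$, condition (10) reduces to $\sqrt{bN}\,b^{2\beta}\to0$ and is therefore sharp. We do not claim sharpness for $\eta<1$.

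## APPENDIX: AUXILIARY LEMMAS AND PROOFS

**A.1. Two elementary lemmas.** Results of the following two kinds go back to Dahlhaus and Subba Rao (2006); see also Dahlhaus, Richter and Wu (2019). We need only $L^1$ versions, which have short direct proofs.

LEMMA A.1. *Under Assumption* 1(i), (ii), *uniformly over the window,*

$$
\mathbb E|Y_k-\tilde Y_k|+\mathbb E|\mathcal X_k-\tilde{\mathcal X}_k|\le Cb^\beta.
$$

PROOF. Put $d_k=\mathbb E|Y_k-\tilde Y_k|$, $g_k=|k/N-u_0|^\beta$ and $\varepsilon=(p/N)^\beta$. We show by induction that $d_k\le L(g_k+\varepsilon/\delta)$ for $1-p\le k\le N$. For $k\le0$, $d_k$ is bounded and $g_k\ge u_0^\beta$, so this holds with some $L\ge K(1+p\mu)/\delta$ independent of $N$. For $k\ge1$,

$$
Y_k-\tilde Y_k=Z_k^2\big[\{\underline a(k/N)-\underline a\}^T\tilde{\mathcal X}_k+\underline a(k/N)^T(\mathcal X_k-\tilde{\mathcal X}_k)\big].
$$

Since $g_{k-j}\le g_k+\varepsilon$ for $1\le j\le p$, we obtain

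$$
\begin{aligned}
d_k&\le K(1+p\mu)g_k+\sum_{j=1}^pa_j(k/N)d_{k-j}\\
&\le\delta Lg_k+(1-\delta)L(g_k+\varepsilon+\varepsilon/\delta)\le L(g_k+\varepsilon/\delta).
\end{aligned}
$$

As $1/N=o(b)$, the last expression is $O(b^\beta)$ for $|k-t_0|\le n/2+p$. □

LEMMA A.2. *Let $\{U_k\}$ be stationary, ergodic and integrable. Let $V$ have bounded variation and vanish outside $[-1/2,1/2]$, and put $v_k=n^{-1}V((t_0-k)/n)$. Then $\sum_kv_kU_k\to\mathbb EU_0\int V$ in $L^1$.*

PROOF. The Riemann sums $\sum_kv_k$ tend to $\int V$, so we may assume $\mathbb EU_0=0$. Bounded variation gives $\sum_{k\in\mathbb Z}|v_k-v_{k-i}|\le Ci/n$. Replacing each $U_k$ by $(U_{k+1}+\dots+U_{k+\ell})/\ell$ therefore changes the sum by at most $C\ell/n$ in $L^1$, and so

$$
\mathbb E\Big|\sum_kv_kU_k\Big|\le\frac{C\ell}n+C\,\mathbb E\Big|\frac{U_1+\dots+U_\ell}{\ell}\Big|.
$$

Let $n\to\infty$ and then $\ell\to\infty$. The last term tends to zero by the $L^1$ ergodic theorem. □

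**A.2. Proofs in Section 3.2.** Let $I=[\mu/2,2\mu]$. We begin with two observations.

First, *$H$ and its first derivatives are bounded for $m\in I$ and $x_1,\dots,x_p\ge0$*, so $H$ is Lipschitz there. Indeed, $H=\phi\phi^T$, where $\phi=x/(m+x_1+\dots+x_p)$ is bounded, $\partial\phi/\partial m=-\phi_0\phi$ and $\partial\phi/\partial x_j=\phi_0(e_j-\phi)$.

Second, *$A$ and $D$ are positive definite*. If $c^TAc=0$ or $c^TDc=0$, then $c^T\tilde{\mathcal X}_0=0$ almost surely. Suppose that $c_j\ne0$ for some $j\ge1$, and take the least such $j$. Then $\tilde Y_{-j}$ is a function of $\{Z_t\}_{t<-j}$, and hence so is $Z_{-j}^2=\tilde Y_{-j}/\underline a^T\tilde{\mathcal X}_{-j}$. Being also independent of these variables, $Z_{-j}^2$ is constant, which we have excluded. Thus $c_1=\dots=c_p=0$, and then $c_0=0$.

PROOF OF PROPOSITION 1(i). Lemmas A.1 and A.2 give $\hat\mu=\sum_kw_k\tilde Y_k+O_p(b^\beta)\xrightarrow{\mathcal P}\mu$. All inequalities involving $\hat\mu$ below are asserted on the event $\{\hat\mu\in I\}$, whose probability tends to one. Since $H$ is Lipschitz,

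$$
\Big|R-\sum_kw_kH(\mu,\tilde{\mathcal X}_k)\Big|\le C|\hat\mu-\mu|+C\sum_k|w_k|\,|\mathcal X_k-\tilde{\mathcal X}_k|, \tag{11}
$$

and the same two lemmas give $R\xrightarrow{\mathcal P}A$.

Define

$$
M(m)=\sum_kw_k(Z_k^2-1)H(m,\tilde{\mathcal X}_k)\,\underline a,\qquad \Delta=-\tfrac12\nabla\mathcal B(\underline a).
$$

We have $\nabla\mathcal L(\underline a)=-2(\underline r-R\underline a)$ and, by (2), $\nabla\mathcal L^\circ(\underline a)=-2M(\hat\mu)$. This gives the exact identity

$$
R(\tilde{\underline a}-\underline a)=\underline r-R\underline a=M(\hat\mu)+\Delta. \tag{12}
$$

By (1), $\underline r=\sum_kw_kZ_k^2H(\hat\mu,\mathcal X_k)\underline a(k/N)$, so

$$
\begin{aligned}
\Delta={}&\sum_kw_kZ_k^2H(\hat\mu,\mathcal X_k)\{\underline a(k/N)-\underline a\}\\
&+\sum_kw_k(Z_k^2-1)\{H(\hat\mu,\mathcal X_k)-H(\hat\mu,\tilde{\mathcal X}_k)\}\,\underline a.
\end{aligned} \tag{13}
$$

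Hence $|\Delta|\le C\sum_k|w_k|(1+Z_k^2)(b^\beta+|\mathcal X_k-\tilde{\mathcal X}_k|)$. Since $Z_k$ is independent of $(\mathcal X_k,\tilde{\mathcal X}_k)$, Lemma A.1 shows that this bound has mean $O(b^\beta)$. Thus $\Delta=O_p(b^\beta)$.

Finally, $M(\mu)\xrightarrow{\mathcal P}0$ by Lemma A.2, and

$$
|M(\hat\mu)-M(\mu)|\le C|\hat\mu-\mu|\sum_k|w_k|(1+Z_k^2)\xrightarrow{\mathcal P}0.
$$

Consistency now follows from (12). □

We use the martingale central limit theorem in the following form [Billingsley (1995), Theorem 35.12]. For each $N$, let $\{\zeta_k\}$ be square-integrable martingale differences with respect to $\{\mathcal F_k\}$. If $\sum_k\mathbb E(\zeta_k^2\mid\mathcal F_{k-1})\xrightarrow{\mathcal P}s^2$ for a constant $s>0$, and $\sum_k\mathbb E[\zeta_k^2\,\mathbb I(|\zeta_k|\ge\epsilon)]\to0$ for each $\epsilon>0$, then $\sum_k\zeta_k\xrightarrow{\mathcal D}\mathcal N(0,s^2)$.

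PROOF OF PROPOSITION 1(ii). For fixed $m\in I$, the $k$th summand of $M'(m)$ is $w_k(Z_k^2-1)$ times a uniformly bounded $\mathcal F_{k-1}$-measurable vector. The summands are therefore orthogonal, and $\mathbb E|M'(m)|^2\le C\sum_kw_k^2\le C/n$ uniformly on $I$. By the Cauchy–Schwarz inequality,

$$
n|M(\hat\mu)-M(\mu)|^2=n\Big|\int_\mu^{\hat\mu}M'(m)\,dm\Big|^2\le|\hat\mu-\mu|\int_In|M'(m)|^2\,dm\xrightarrow{\mathcal P}0, \tag{14}
$$

because the last integral has bounded mean. This removes the estimated weight.

For $c\ne0$, write $\sqrt n\,c^TM(\mu)=\sum_k\zeta_k$ with $\zeta_k=\sqrt n\,w_k(Z_k^2-1)c^TH(\mu,\tilde{\mathcal X}_k)\underline a$. Lemma A.2 with $V=W^2$ gives

$$
\sum_k\mathbb E(\zeta_k^2\mid\mathcal F_{k-1})=\mu_4\sum_knw_k^2\{c^TH(\mu,\tilde{\mathcal X}_k)\underline a\}^2\xrightarrow{\mathcal P}w_2\mu_4\,c^TDc>0.
$$

Since $|\zeta_k|\le Cn^{-1/2}|Z_k^2-1|$, the Lindeberg sum is at most

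$$
C\,\mathbb E\big[(Z_0^2-1)^2\,\mathbb I(C|Z_0^2-1|\ge\epsilon\sqrt n)\big]\to0.
$$

The martingale central limit theorem, the Cramér–Wold device and (14) now yield

$$
\sqrt n\,M(\hat\mu)\xrightarrow{\mathcal D}\mathcal N(0,w_2\mu_4D). \tag{15}
$$

By (12), the left-hand side of (8) equals $R^{-1}\sqrt n\,M(\hat\mu)$, which proves (8).

Again by (12), the left-hand side $T_N$ of (9) satisfies

$$
RT_N=\sqrt n\,M(\hat\mu)+\sqrt n\,(A-R)A^{-1}\Delta. \tag{16}
$$

The last term is $o_p(\sqrt n\,b^\beta)$ by part (i), which proves (9). □

**A.3. Proofs in Section 3.3.** To study (16) for larger bandwidths we need a rate for $R-A$. The next lemma gives the rate of Lemma A.3 of FSS for general Lipschitz functions, by the familiar method of finitely dependent approximation. It uses the inequality of von Bahr and Esseen (1965): $\mathbb E|\sum_k\xi_k|^q\le2\sum_k\mathbb E|\xi_k|^q$ for independent centered $\xi_k$ and $1\le q\le2$.

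LEMMA A.3. *Let Assumption* 1(i)–(iv) *hold, and let $U_k=f(\tilde Y_k,\dots,\tilde Y_{k-p})$ with $f$ Lipschitz on $[0,\infty)^{p+1}$. Then $\sum_kw_kU_k=\mathbb EU_0+O_p(n^{-\eta/(1+\eta)})$.*

PROOF. Let $q=1+\eta$. With the iterates (3), let $U_k^{(i)}$ be the centered version of

$$
f(Y_k^{(i+1)},\dots,Y_{k-p}^{(i+1)})-f(Y_k^{(i)},\dots,Y_{k-p}^{(i)}).
$$

By (4), $\|U_k^{(i)}\|_q\le C(m_q\alpha)^i$ and $U_k-\mathbb EU_0=\sum_{i\ge0}U_k^{(i)}$ in $L^q$. The variable $U_k^{(i)}$ depends only on $Z_k,\dots,Z_{k-(i+1)p}$. For fixed $i$, these variables are thus independent along each residue class of $k$ modulo $(i+1)p+1$. Applying the von Bahr–Esseen inequality to each class gives

$$
\Big\|\sum_kw_k(U_k-\mathbb EU_0)\Big\|_q\le Cn^{1/q-1}\sum_{i\ge0}\{(i+1)p+1\}(m_q\alpha)^i\le Cn^{-\eta/(1+\eta)}.
$$

It remains to note that $\sum_kw_k=1+O(1/n)$, since $W$ has bounded variation. □

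PROOF OF PROPOSITION 2(i). Apply Lemma A.3 to $\tilde Y_k$ and to the entries of $H(\mu,\tilde{\mathcal X}_k)$. With Lemma A.1 and (11), this gives

$$
R-A=O_p(b^\beta+n^{-\eta/(1+\eta)}). \tag{17}
$$

Under (10), the last term of (16) is therefore $o_p(1)$. □

PROOF OF PROPOSITION 2(ii). Assumption 1 holds with $\eta=1$, so sufficiency follows from part (i). For necessity, suppose that $\sqrt n\,b^{2\beta}\not\to0$, and pass to a subsequence on which $\sqrt n\,b^{2\beta}\to\lambda\in(0,\infty]$. Then $n^{-1/2}=o(b^\beta)$, and (17) gives $R-A=O_p(b^\beta)$.

In this model $\mu=1$, $\underline a=e_0$ and $\tilde Y_k=Z_k^2$. Put $s_k=|(t_0-k)/n|^\beta$, $V(x)=|x|^\beta W(x)$ and $\tau=\int V>0$. Uniformly over the window and $0\le j\le p$,

$$
a_0((k-j)/N)=1+b^\beta\{s_k+o(1)\}. \tag{18}
$$

We first expand $\Delta$. In the first sum of (13), insert (18), replace $H(\hat\mu,\mathcal X_k)$ by $H(1,\tilde{\mathcal X}_k)$ as in (11), and apply Lemma A.2 with the kernel $V$. This shows that the sum equals $b^\beta\{\tau Ae_0+o_p(1)\}$.

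The second sum of (13) is $M^*(\hat\mu)-M(\hat\mu)$, where $M^*$ is $M$ with $\mathcal X_k$ in place of $\tilde{\mathcal X}_k$. Since $\mathcal X_k$ is $\mathcal F_{k-1}$-measurable, orthogonality gives $\mathbb E|M^*(1)|^2\le C/n$, and (14) holds for $M^*$ as well. The second sum is thus $O_p(n^{-1/2})=o_p(b^\beta)$, and

$$
A^{-1}\Delta=b^\beta\{\tau e_0+o_p(1)\}. \tag{19}
$$

Next we expand $R_{00}=\sum_kw_k(\hat\mu+S_k)^{-2}$. By (18) and Lemmas A.2 and A.3, $\hat\mu=1+b^\beta\{\tau+o_p(1)\}$. Writing $\kappa_k=1+Z_{k-1}^2+\dots+Z_{k-p}^2$, we obtain, uniformly over the window,

$$
\frac{\hat\mu+S_k}{\kappa_k}=1+b^\beta\,\frac{\tau+s_k(\kappa_k-1)}{\kappa_k}+o_p(b^\beta).
$$

The fraction on the right is bounded and $\kappa_k\ge1$, so

$$
R_{00}=\sum_kw_k\kappa_k^{-2}-2b^\beta\sum_kw_k\frac{\tau+s_k(\kappa_k-1)}{\kappa_k^3}+o_p(b^\beta).
$$

The first sum is $A_{00}+O_p(n^{-1/2})$ by Lemma A.3, where $A_{00}=\mathbb E\kappa_0^{-2}>0$. By Lemma A.2, the second tends in probability to $\tau\mathbb E\kappa_0^{-3}+\tau\mathbb E[(\kappa_0-1)\kappa_0^{-3}]=\tau A_{00}$. Hence

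$$
(A-R)_{00}=b^\beta\{2\tau A_{00}+o_p(1)\}. \tag{20}
$$

Substituting (19), (20) and $R-A=O_p(b^\beta)$ into (16) gives

$$
e_0^TRT_N=\sqrt n\,e_0^TM(\hat\mu)+\sqrt n\,b^{2\beta}\{2\tau^2A_{00}+o_p(1)\}.
$$

By (15), the right-hand side has a normal limit with mean $2\lambda\tau^2A_{00}>0$ if $\lambda<\infty$, and tends to infinity in probability if $\lambda=\infty$. But (9) and $R\xrightarrow{\mathcal P}A$ would give it a centered normal limit. Hence (9) fails. □
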